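# Exact Orders of Degeneracy in the Totally Asymmetric Exclusion Process

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine multiplicities in the spectrum of the totally asymmetric exclusion process (TASEP) with $N$ particles on a ring of $L$ sites. Golinelli and Mallick found a symmetry of the Bethe equations that groups the eigenvalues into multiplets, and conjectured that the resulting formulae for the degeneracies are exact. This requires that different multiplets never share an eigenvalue. We prove the formulae for all $L$ and $N$ when the fugacity lies outside a finite set. For the Markov matrix itself, we prove them for all but a vanishing fraction of the spectrum, at every rational filling and along an infinite sequence of sizes. We also prove them for the whole spectrum when $L\ge C_\epsilon N^{3+\epsilon}$. No hypothesis on the Bethe Ansatz is used. The proofs for the Markov matrix rest on arithmetic properties of the Bethe roots.

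## 1. Introduction

The asymmetric exclusion process describes particles that hop on a lattice in a preferred direction and cannot share a site. It is a basic model of transport far from equilibrium (see Derrida 1998 for a review). On a ring, its Markov matrix can be studied by the Bethe Ansatz (Dhar 1987, Gwa and Spohn 1992). This remains true when a fugacity is added to count the jumps (Derrida and Lebowitz 1998).

Golinelli and Mallick (2004, 2005) discovered large degeneracies in the totally asymmetric case. They showed that the Bethe roots are drawn from *packages*, and that exchanging a full package with an empty one preserves the eigenvalue. Under a "one-to-one hypothesis" on the Bethe equations, they counted the resulting multiplets. They checked their formulae on small systems and conjectured that they are exact.

Later work has clarified the counting of Bethe solutions. Prolhac (2020) placed the solutions on a compact Riemann surface. Iwao and Motegi (2025) proved that their number, with multiplicity, is the dimension of the configuration space, and deduced completeness at generic fugacity. They also related the exchange of packages to the components of this surface. These results explain why the predicted degeneracies occur. The conjecture also asserts that *no others* occur, and to our knowledge this has only been tested numerically. Completeness does not settle it, since independent Bethe vectors may have equal eigenvalues.

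In the present work we prove three results of this second kind.

* For all $L$ and $N$, the formulae are exact except at finitely many fugacities (Theorem 1).
* For the Markov matrix at any rational filling, with $\gcd(L,N)=q^r$, $q$ prime and $r$ fixed and large, all but a fraction $O(1/q)$ of the eigenvalues have exactly the predicted multiplicity (Theorem 2). This is our main result.
* For $L\ge C_\epsilon N^{3+\epsilon}$, every eigenvalue of the Markov matrix is simple, as the formulae predict (Theorem 3).

The conjecture for every eigenvalue of every Markov matrix remains open.

The plan is as follows. Section 2 recalls the model and its multiplets. Section 3 expresses the characteristic polynomial through the Bethe solutions. The three theorems are proved in sections 4, 5 and 6. Consequences are discussed in section 7, and section 8 concludes. Two facts on power series are proved in the Appendix.

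## 2. The TASEP model and its multiplets

We take $0<N<L$. Each particle jumps at rate 1 to the next site if that site is empty. The Markov matrix $M$ has size $\Omega=\binom LN$. Multiplying its off-diagonal entries by a fugacity $\lambda$ gives $M_\lambda$, so that $M=M_1$. We put

$$p=\gcd(L,N),\qquad L=pl,\qquad N=pn,\qquad \rho=n/l,$$

$$f(w)=w^{l-n}(1-w)^n,\qquad v(w)=1-1/w .$$

The only non-zero critical value of $f$ is $y_c=\rho^n(1-\rho)^{l-n}$.

A *Bethe solution* is a set of $N$ distinct numbers $w_i\ne0,1$ such that

$$f(w_i)^p=B,\qquad B=-\lambda^L\prod_{k=1}^N v(w_k). \tag{1}$$

The vector $\Psi(x_1,\dots,x_N)=\det[(\lambda/w_i)^{x_j}v(w_i)^{-j}]$ then satisfies $M_\lambda\Psi=E\Psi$, with $E=\sum_i w_i-N$ (Golinelli and Mallick 2005, Prolhac 2020).

The $L$ roots of $f^p=B$ form $p$ packages $\{f(w)=y\}$, one for each $y$ with $y^p=B$. Put $u=w-\rho$. In each package,

$$\sum u=0,\qquad \prod v(w)=1 . \tag{2}$$

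A solution has *type* $a=(a_0,\dots,a_l)$ if $a_i$ packages contain exactly $i$ of its roots. The admissible types satisfy $\sum a_i=p$ and $\sum ia_i=N$. A package that is neither empty nor full is called *partial*.

By (2), exchanging full and empty packages preserves both (1) and $E$. The solutions related in this way form a *multiplet*. Its size, and the predicted number of multiplets of type $a$, are

$$d(a)=\binom{a_0+a_l}{a_l},\qquad m(a)=\frac{p!}{(a_0+a_l)!}\prod_{i=1}^{l-1}\frac1{a_i!}\binom li^{a_i}. \tag{3}$$

Let $m(d)=\sum_{d(a)=d}m(a)$, and let $m_*(d)$ be the number of distinct eigenvalues of $M$ with algebraic multiplicity $d$. The conjecture states that $m_*(d)=m(d)$.

We shall often regard $w$ as a function of $y=f(w)$. With $\theta=y\,d/dy$, direct differentiation gives

$$A:=\theta\log v=\frac1{lw-l+n},\qquad \theta u=\frac ul-\rho(1-\rho)A . \tag{4}$$

## 3. The characteristic polynomial

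We first solve (1) for large $\lambda$. By Lagrange inversion, the inverse of $t=w(1-1/w)^\rho$ near infinity is

$$w(t)=t+\rho+\sum_{j\ge1}\frac{(-1)^j}{j}\binom{\rho j}{j+1}t^{-j}. \tag{5}$$

Put $\zeta=e^{2\pi i/L}$ and $t^L=(-1)^NB$. The roots of $f^p=B$ are the $w(\zeta^kt)$, and the packages are the classes of $k$ modulo $p$.

For each set $c\subset\mathbb Z/L$ of $N$ indices, the implicit function theorem gives a unique solution of (1) of the form

$$t_c=e^{i\pi(N-1)/L}\lambda\,\bigl(1+O(1/\lambda)\bigr).$$

We call its eigenvalue $E_c(\lambda)$. As $\lambda\to\infty$, the $\Omega$ vectors $\Psi$ tend to the columns of the $N$-th exterior power of an invertible Vandermonde matrix. They therefore form a basis for large $\lambda$.

To reach all $\lambda$, we use the compact Riemann surface of pairs ($B$, set of $N$ roots of $f^p=B$), as in Prolhac (2020) and Iwao and Motegi (2025). The function $\Lambda=-B/\prod v(w_i)$ satisfies $\Lambda^N=(\prod w_i)^L$, and $\Lambda\sim-B$ as $B\to\infty$. Thus $\Lambda$ has degree $\Omega$, is non-constant on each component, and has its poles exactly over $B=\infty$. It follows that

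$$\det(z-M_\lambda)=\prod_{\Lambda=\lambda^L}(z-E), \tag{6}$$

where points are counted with multiplicity. Indeed, both sides are polynomials in $z$ and $\lambda$, and they agree for large $\lambda$.

Now take $\lambda=1$. The finite set of Bethe solutions is stable under the automorphisms of $\mathbb C$, so $B$ and the $w_i$ are algebraic at every point in (6). If $|B|>1$ for some non-archimedean absolute value, then all $|w_i|>1$, which contradicts $(\prod w_i)^L=1$. Hence **$B$ is an algebraic integer and the $w_i$ are algebraic units**.

In particular $B\neq y_c^p$, since $y_c$ is a rational number in $(0,1)$. If $B=0$, then all $w_i=1$ and $E=0$, an eigenvalue that is simple by the Perron–Frobenius theorem.

To summarise, the multiplicity of a non-zero eigenvalue of $M$ is the number of Bethe solutions that give it, counted as in (6). A solution is counted once precisely when $\theta\log\Lambda\ne0$, that is, when

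$$\sum_i A(w_i)\ne p . \tag{7}$$

## 4. Degeneracies at generic fugacity

**Theorem 1.** *For all $0<N<L$ we have*

$$\det(z-M_\lambda)=\prod_d F_d(z,\lambda)^d ,$$

*where $F_d\in\mathbb Z[z,\lambda]$ is monic of degree $m(d)$ in $z$ and $F=\prod_dF_d$ is squarefree. Outside a finite set of algebraic values of $\lambda$, the matrix $M_\lambda$ is diagonalisable and has exactly $m(d)$ eigenvalues of multiplicity $d$.*

*Proof.* We sum (4) over the roots of a solution and use (1). This gives

$$dE_c=E_c\,d\log t_c+N(1-\rho)\,d\log\lambda . \tag{8}$$

In particular $E_c$ is not identically zero.

Suppose that $E_c=E_{c'}$ as functions of $\lambda$. By (8) the ratio $t_c/t_{c'}$ is constant, and its limit at infinity is 1. Hence $\sum_{k\in c}w(\zeta^kt)=\sum_{k\in c'}w(\zeta^kt)$ for all large $t$.

The coefficient of $t^{-j}$ in (5) vanishes only when $l$ divides $j$. The Fourier transform of $1_c-1_{c'}$ is therefore supported on multiples of $l$. So $1_c-1_{c'}$ has period $p$, which means that $c$ and $c'$ differ by an exchange of packages. The converse follows from (2).

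The squarefree decomposition of the characteristic polynomial thus has the degrees given by (3). Finally, $F(M_\lambda,\lambda)=0$ for large $\lambda$, and hence for all $\lambda$. It suffices to exclude the zeros of the discriminant of $F$. ∎

## 5. Degeneracies at fixed filling

From now on $\lambda=1$, a value that Theorem 1 does not guarantee to be generic.

**Theorem 2.** *For every filling $\rho=n/l$ there is an integer $r_0$ with the following property. Fix $r\ge r_0$ and $\xi>0$, and let $p=q^r$ with $q$ prime. For every admissible type $a$ with at least $\xi p$ partial packages, there are at least $(1-O(1/q))\,m(a)$ multiplets of type $a$ whose eigenvalue has algebraic and geometric multiplicity exactly $d(a)$. Moreover,*

$$\sum_d d\,|m_*(d)-m(d)|=O\Bigl(\frac{\Omega}q\Bigr),\qquad \sum_d|m_*(d)-m(d)|=O\Bigl(\frac1q\sum_dm(d)\Bigr). \tag{9}$$

*The implied constants depend only on $\rho$, $r$ and $\xi$.*

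The idea is that the $p$-th roots of unity are $q$-adically close to 1. All packages are then small perturbations of a single one, and the chosen roots can be read from the $q$-adic digits of the eigenvalue.

We assume that $q$ is large. Bounds written $O(1)$ or $q^{O(1)}$ depend only on $\rho$, and **not on $r$**. We also assume $n\le l-n$. This is no restriction: replacing a solution by the numbers $1-w$, with $w$ running over the unchosen roots, exchanges $N$ with $L-N$ and preserves $E$ and the multiplets.

### 5.1 The curve of packages

Let $\mathbb F$ be the algebraic closure of $\mathbb F_q$. Let $\mathcal C$ be the smooth complete curve over $\mathbb F$ of ordered lists $(w_1,\dots,w_l)$ of the roots of $f(w)=y$.

The Galois group of a tame cover of the line is generated by inertia elements with product one (Grothendieck 1971, XIII.2.12). Here these are an $l$-cycle at $\infty$, a transposition at $y_c$, and a permutation with cycles of lengths $n$ and $l-n$ at 0. Since $\gcd(n,l)=1$, they generate the symmetric group. Thus $\mathcal C$ is irreducible, and $\sum u_s=0$ is the only linear relation between the $u_s$. We write $u$ and $A$ for the vectors $(u_s)$ and $(A(w_s))$, and $\mathcal V$ for the space of vectors with zero sum.

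Put $\gamma=1/(l-n)$. At a point over $y=0$, $l-n$ roots tend to 0 and $n$ roots tend to 1, and

$$u=\sum_\alpha z_\alpha\, b_\alpha\, y^\alpha,\qquad \alpha\in\gamma\mathbb N\cup\tfrac1n\mathbb N . \tag{10}$$

The $z_\alpha$ are scalars, with $z_0=1$. The vector $b_\alpha$ depends only on $\alpha$ modulo 1, and the $l-1$ vectors so obtained form a basis of $\mathcal V$. The entries of $b_0$ are $-\rho$ and $1-\rho$. For non-integer $\alpha$, the vector $b_\alpha$ is a non-trivial Fourier mode on one of the two clusters of roots.

In particular, for $l\ge3$ the entries of $b_\gamma$ are the $(l-n)$-th roots of unity and $n$ zeros. For every $l$, all permutations of $b_\gamma$ occur as the point over $y=0$ varies, and they span $\mathcal V$.

By Lagrange inversion, the coefficient of $y^{j\gamma}$ in a root that tends to 0 is a root of unity times $\frac1{j!}\prod_{i=0}^{j-2}(n\gamma j+i)$. Hence

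$$z_{j\gamma}\ne0\qquad\text{for }1\le j\le q/l . \tag{11}$$

### 5.2 The Bethe equations modulo $q$

We identify $\mathbb C$ with an algebraic closure of $\mathbb Q_q$. Let $\omega=1+\pi$ be a primitive $p$-th root of unity, and put $p'=p-p/q$. Modulo $q$, the ring of integers of $\mathbb Q_q^{\rm ur}(\omega)$ is $\mathbb F[\pi]/(\pi^{p'})$.

Given a Bethe solution, choose $\hat y$ with $\hat y^p=B$ and order the roots of $f(w)=\hat y$. Their reduction gives a point $x\in\mathcal C$. Suppose that $y(x)\ne0,y_c$. Then the package $f(w)=\hat y\omega^k$ has exactly one root $w_s(\hat y\omega^k)$ that reduces to $w_s(x)$. We set $\chi_s(k)=1$ if this root is chosen, and $\chi_s(k)=0$ otherwise.

Any such array with $N$ ones is called a *pattern*. There are $d(a)m(a)$ patterns of type $a$. We encode a pattern by

$$\varepsilon_s(X)=\sum_{k=0}^{p-1}\bigl(\chi_s(k)-\chi_l(k)\bigr)X^k\in\mathbb F_q[[T]],\qquad T=X-1 .$$

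Two patterns have the same $\varepsilon$ exactly when they differ by an exchange of packages. A change of ordering is called a *relabelling*. A change of $\hat y$ multiplies $\varepsilon$ by a power of $X$ modulo $X^p-1$, and is called a *rotation*.

Equation (1) and its reduction read

$$\hat y^{\,p}=-\prod_{s,k}v\bigl(w_s(\hat y\omega^k)\bigr)^{\chi_s(k)}, \tag{12}$$

$$y^p=-\prod_s v(w_s)^{N_s}\ \text{ at }x,\qquad N_s=\sum_k\chi_s(k). \tag{13}$$

Define $S_0=\varepsilon(1)\cdot u$ and $H=\varepsilon(1)\cdot A$. If $\varepsilon(1)\ne0$, then $S_0$, $\theta S_0$ and $H$ are non-zero functions, as their coefficients of $y^\gamma$ show. Let $\mathcal Z_0$ consist of their zeros, for all $\varepsilon(1)\neq0$, together with the points over $0$, $y_c$ and $\infty$. It has $q^{O(1)}$ points.

Suppose that $\varepsilon(1)\ne0$ and that $x\notin\mathcal Z_0$ solves (13). Since $H(x)\neq0$, Hensel's lemma lifts $x$ to a unique solution of (12). For the same reason, this solution satisfies (7).

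To expand its eigenvalue, we treat $\pi$ as a formal variable. For a function $h$ on $\mathcal C$ and a series $\eta=1+O(\pi)$, Taylor's formula defines $h(y\eta)=\sum_i(\eta-1)^iD_ih$. The $D_i$ are divided derivatives, with $D_iy^\alpha=\binom\alpha iy^\alpha$.

We identify a combination of the $D_i$ with its *symbol*, the function of $\alpha\in\mathbb Z_q$ by which it multiplies $y^\alpha$. Thus $\theta$ has symbol $\alpha$ modulo $q$, so that $\theta^q=\theta$. The shift $U:y\mapsto\omega y$ has symbol $\omega^\alpha$. A symbol of period $q^2$ involves only the $D_i$ with $i<q^2$.

Modulo $q$ we have $\hat y=y(x)\eta$ with $\eta^p=1$. So (12) says that

$$\prod_{s,k} v\bigl(w_s(y\eta\omega^k)\bigr)^{\chi_s(k)}\quad\text{is independent of }\pi .$$

This condition defines $\eta$ as a power series in $\pi$ whose coefficients are functions on $\mathcal C$, regular outside $\mathcal Z_0$. The reduction of $E+N(1-\rho)$ modulo $q$ is the value at $x$, modulo $\pi^{p'}$, of

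$$S=\bigl(\varepsilon(U)\cdot u\bigr)(y\eta). \tag{14}$$

Put $\partial=\omega\,d/d\pi$ and $\dot\varepsilon=X\,d\varepsilon/dX$. Applying $\partial\log$ to the defining condition gives

$$\bigl(\dot\varepsilon(U)\cdot A\bigr)(y\eta)+\beta\,\bigl(\varepsilon(U)\cdot A\bigr)(y\eta)=0,\qquad \beta=\partial\eta/\eta . \tag{15}$$

### 5.3 Regular jets

Fix an integer $I\ge\max(4,l)$, large in terms of $l$ only. The *jet* of a pattern is $\varepsilon$ modulo $T^I$. It is given by the vectors of moments $\mu_j$ in $\varepsilon(e^t)=\sum_{j<I}\mu_jt^j/j!$. The last component of each $\mu_j$ is zero.

For any jet with $\varepsilon(1)\ne0$, equations (14) and (15) determine $S\equiv\sum_{j<I}S_j\tau^j$ modulo $\pi^I$, where $\tau=\log\omega$. The $S_j$ are functions of degree $O(1)$ on $\mathcal C$, and they are unchanged by rotations. For $j\ge1$, $S_j$ equals $\mu_j\cdot W_j/j!$ plus terms that involve only lower moments, where

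$$W_j=\theta^ju-\frac{\theta S_0}{H}\,\theta^{j-1}A=\frac{S_0^2}{l\rho(1-\rho)H}\;\theta\Bigl(\frac{\theta^{j-1}u}{S_0}\Bigr). \tag{16}$$

The second form follows from (4).

At a point over $y=0$, put $\varepsilon^{[\alpha]}(t)=b_\alpha\cdot\varepsilon(e^t)$. Let $\kappa_i(\alpha)$ be the $i$-th derivative of $\log\varepsilon^{[\alpha]}$ at 0. If $\varepsilon^{[0]}(0)\ne0$, equation (15) gives $\eta=e^{\beta_0\tau}+O(y^\gamma)$ with $\beta_0=-\kappa_1(0)$. Therefore, modulo $\pi^I$,

$$S=\varepsilon^{[0]}(0)+z_\gamma\,\varepsilon^{[\gamma]}(\gamma\tau)\,e^{\gamma\beta_0\tau}y^\gamma+\cdots . \tag{17}$$

We call a jet *regular* if the following conditions hold. Local conditions are imposed at every point over $y=0$ or $y=\infty$.

* **(R1)** The $l$ numbers $\varepsilon_s(1)$ are distinct, all $\varepsilon^{[\alpha]}(0)$ are non-zero, and $S_0$ has exact order $y^{1/l}$ at infinity.
* **(R2)** $\varepsilon_1,\dots,\varepsilon_{l-1}$ are linearly independent modulo $T^I$.
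* **(R3)** $\kappa_2(\alpha)$ and $\kappa_3(\alpha)$ are non-zero, and $\kappa_3^2/\kappa_2^3$ separates the classes of $\alpha$ modulo 1.
* **(R4)** $S_2$ has exact order $y^\gamma$ at $y=0$.
* **(R5)** $S_2,\dots,S_{I-1}$ have no common zero with $y\ne0,\infty$.

These conditions are invariant under relabellings and rotations.

**Lemma 1.** *All but a fraction $O(1/q)$ of the jets are regular.*

*Proof.* Conditions (R1)–(R4) fail only on the zeros of $O(1)$ non-zero polynomials of degree $O(1)$ in the moments. For (R4) this follows from (17).

For (R5), fix $\mu_0,\mu_1,\mu_2$ satisfying (R1) and (R4). Let $x$ be one of the $O(1)$ zeros of $S_2$ with $y\ne0,\infty$. It suffices to find $j$ with $3\le j<I$ and a component $W_{j,s}$, $s<l$, that does not vanish at $x$. Given the other moments, at most one value of $\mu_{j,s}$ then makes $S_j$ vanish at $x$.

Suppose that $y(x)=y_c$, and let $s<l$ label one of the two colliding roots. Then $\theta^2u_s$ has a pole of order 3. By (R1), $S_0$ vanishes to order at most 1, and $H$ has at most a simple pole. By (16), $W_{3,s}$ has a pole.

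Suppose that $y(x)\ne y_c$. By (4),

$$W_j=(1+h)\,\theta^ju-(h/l)\,\theta^{j-1}u,\qquad h=\frac{\theta S_0}{\rho(1-\rho)H},$$

and the two coefficients cannot both vanish at $x$. If $W_{j,1}(x)=0$ for $3\le j<I$, there are thus constants $(c_0,c_1)\neq(0,0)$ such that $\theta^2(c_1\theta+c_0)u_1$ vanishes at $x$ to order at least $I-3$. This function is non-zero, by (11) with $j=1,2$. Its degree is bounded in terms of $l$ alone. This is a contradiction for large $I$. ∎

**Lemma 2.** *For a regular jet and a vector $c\ne0$ with $c_l=0$, the function $c\cdot W_j$ is non-zero for all $j\ge2$. For $j=1$ it is zero only if $c$ is proportional to $\varepsilon(1)$.*

*Proof.* For $j\ge2$, choose a point over $y=0$ with $c\cdot b_\gamma\ne0$. There $c\cdot\theta^{j-1}u/S_0$ has exact order $y^\gamma$, and (16) gives the claim. If $c\cdot W_1=0$, then $c\cdot u/S_0$ has zero derivative and degree less than $q$. It is therefore constant. ∎

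### 5.4 The first digits of the eigenvalue

For two jets with $\varepsilon(1),\varepsilon'(1)\ne0$, consider the equations

$$S_j(x)=S'_j(x'),\qquad 0\le j<I,\qquad x,x'\notin\mathcal Z_0 . \tag{18}$$

By Bézout's theorem they have $O(1)$ isolated solutions. We say that the jets are *linked* if the solutions include a curve. This means that the maps $(S_j)$ and $(S'_j)$ have the same image curve, so it is an equivalence relation.

**Lemma 3.** *Let both jets be regular. On any curve of solutions of (18), $x'$ is a fixed relabelling of $x$. After this relabelling and a rotation, the jets are equal.*

*Proof.* We work on the smooth complete model of the curve of solutions, on which $x$ and $x'$ are both non-constant. Put $y'=y(x')$.

By (R1), $y$ and $y'$ have the same poles with the same orders. Where $y=0$, all $S_j$ with $j\ge1$ vanish by (17), so $y'=0$ by (R5). The converse holds too, and the orders agree by (R4). Hence $y'/y$ is constant.

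By (R1), the algebraic function $S_0$ of $y$ has exactly one branch point other than 0 and $\infty$, namely $y_c$. The same holds for $S_0'$ as a function of $y'$. Thus $y'=y$, and $x'$ is a relabelling of $x$.

After relabelling, $S_j=S_j'$ identically. This gives $\mu_0=\mu_0'$. At the first index $j$ where the moments differ, $(\mu_j-\mu_j')\cdot W_j=0$. By Lemma 2, a rotation makes $\mu_1=\mu_1'$, and then all the moments agree. ∎

We call a jet *good* if it is regular and linked only to regular jets. By Lemma 3, a class of linked jets contains at most $l!\,q$ regular ones. If it contains an irregular jet, it contains its $q$ distinct rotations. So the regular jets that are not good number at most $l!$ times the irregular ones. By Lemma 1, **all but a fraction $O(1/q)$ of the jets are good.**

### 5.5 The remaining digits

We call a pattern *spread* if, for all $s\ne t$, every coset of the subgroup of order $q$ in $\mathbb Z/p$ contains some $k$ with $\chi_s(k)=1$ and $\chi_t(k)=0$.

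**Lemma 4.** *The following holds for all $x$ outside a set of $q^{O(1)}$ points of $\mathcal C$. Let $\chi$ and $\chi'$ have the same regular jet, and let $\chi$ be spread. If $S(x)\equiv S'(x)$ modulo $\pi^{p'}$, then $\varepsilon'$ is a rotation of $\varepsilon$.*

*Proof.* We take $x\notin\mathcal Z_0$. Let $g$ be the sum of the terms of $\varepsilon'_1/\varepsilon_1$ whose degree in $T$ is divisible by $q$, and write

$$\varepsilon'=g\,(\varepsilon+\delta).$$

Then $g\equiv1$ modulo $T^q$ and $\dot g=0$. By construction, either $\delta_1=0$ or the order of $\delta_1$ is not divisible by $q$.

Let $G$ be the operator with symbol $g(\omega^\alpha)/g(\omega)^\alpha$, which is a series in $\pi^q$. Put $\tilde\eta=\eta'g(\omega)$. Equations (14) and (15) for $\chi'$ are obtained from those for $\chi$ by the substitutions

$$\varepsilon(U)\to G\,(\varepsilon+\delta)(U),\qquad \dot\varepsilon(U)\to G\,(\dot\varepsilon+\dot\delta)(U),\qquad \eta\to\tilde\eta .$$

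Let $\nu\ge I$ be the smaller of the orders of $\delta$ and $G-1$. We distinguish three cases.

**Case 1: $\nu\ge0.9\,p$.** By fact (A) of the Appendix, $\varepsilon'\equiv X^k\varepsilon$ modulo $T^{\lceil0.85p\rceil}$ for some integer $k$. Now $T^{p/q}=X^{p/q}-1$ acts as a difference operator along each coset of the subgroup of order $q$. On each coset, the coefficients of $\varepsilon'_s-X^k\varepsilon_s$ thus form a polynomial function on $\mathbb F_q$ of degree less than $q/5$.

This function takes at most five values, so it is constant. The coefficients of $X^k\varepsilon_s$ take both values $\pm1$ on the coset, and those of $\varepsilon_s'$ lie in $\{0,\pm1\}$. The constant is therefore zero, and $\varepsilon'$ is a rotation of $\varepsilon$.

It remains to show that $\nu<0.9\,p$ confines $x$ to a set of $q^{O(1)}$ points. Write

$$\delta=T^\nu\varphi,\qquad G=1+\pi^\nu\psi+\cdots,\qquad(\varphi(1),\psi)\ne(0,0).$$

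Since $\theta S_0(x)\ne0$, the congruence $S\equiv S'$ gives $\tilde\eta=\eta(1+\pi^\nu\Delta)$ at $x$, for some power series $\Delta$.

**Case 2: $\nu<0.9\,p$ and $q\nmid\nu$.** Here $\psi=0$. The terms of order $\nu$ in (14) and of order $\nu-1$ in (15) give, at $x$,

$$\varphi(1)\cdot\theta^\nu u+\Delta(0)\,\theta S_0=0,\qquad \nu\bigl(\varphi(1)\cdot\theta^{\nu-1}A+\Delta(0)H\bigr)=0 .$$

So $x$ is a zero of $\varphi(1)\cdot W_\nu$, which is a non-zero function by Lemma 2. Since $\theta^q=\theta$, there are $q^{O(1)}$ such functions, each of degree $q^{O(1)}$.

**Case 3: $\nu<0.9\,p$ and $q\mid\nu$.** Here $\varphi_1(1)=0$ and $\partial\pi^\nu=0$. Modulo $\pi^{\nu+q}$ we have $(U-1)^\nu\equiv\pi^\nu\theta^\nu$ and $G\equiv1+\pi^\nu\psi$. Put

$$Y=\psi\,\varepsilon(U)+\theta^\nu\varphi(U),\qquad \dot Y=\psi\,\dot\varepsilon(U)+\theta^\nu\dot\varphi(U).$$

Since $\nu\ge q>I$ and $\nu+I\le p'$, we may linearise (14) and (15). This gives

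$$Y\cdot u+\Delta\;\varepsilon(U)\cdot\theta u\equiv0\pmod{\pi^I}, \tag{19}$$

$$(\partial\Delta)\,\varepsilon(U)\cdot A+(\dot Y+\beta Y)\cdot A+\Delta\,\bigl(\dot\varepsilon(U)+\beta\varepsilon(U)\bigr)\cdot\theta A\equiv0\pmod{\pi^{I-1}}. \tag{20}$$

In these equations the operators act on $u$ and $A$ only, and the results are evaluated at $y\eta$.

We use (19) to define $\Delta$ with coefficients in the function field of $\mathcal C$. Then (20) says that $I-1$ functions vanish at $x$. They depend only on the jet, on $\varphi$ modulo $T^I$, on $\nu$ modulo $q-1$, and on $\psi$. By fact (B) of the Appendix, there are $q^{O(1)}$ such systems, each of degree $q^{O(1)}$. It is therefore enough to show that (20) cannot hold identically. We suppose that it does, and expand at $y=0$.

*First, $\varphi\equiv0$ modulo $T^I$.* Since $\psi(0)=0$, only the first term of (20) survives at $y=0$. Hence $\Delta|_{y=0}$ is independent of $\tau$ modulo $\tau^I$. By (19),

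$$-\gamma\,\Delta|_{y=0}=\psi(\gamma)+\gamma^\nu\,\frac{b_\gamma\cdot\varphi(e^{\gamma\tau})}{b_\gamma\cdot\varepsilon(e^{\gamma\tau})}.$$

So $b\cdot\varphi$ is a constant multiple of $b\cdot\varepsilon$ modulo $T^I$, for every permutation $b$ of $b_\gamma$. By (R2) there is a linear map $K$ of $\mathcal V$ with $b\cdot\varphi\equiv(Kb)\cdot\varepsilon$, and all these permutations are eigenvectors of $K$.

The map $K$ is scalar. This is clear for $l=2$. For $l\ge3$, suppose that $b$ and $b'$ differ by a transposition $(st)$ and have different eigenvalues. Then the eigencomponents of $b-b'$ are $b$ and $-b'$. Any permutation $b''$ with $b''_s\ne b''_t$ gives a vector $b''-(st)b''$ proportional to $b-b'$, so $b''$ must be proportional to $b$ or $b'$. This is impossible, because such vectors $b''$ have at least three different supports.

Thus $\varphi$ is a constant multiple of $\varepsilon$ modulo $T^I$. The constant is zero, because $\varphi_1(1)=0$ and $\varepsilon_1(1)\neq0$. In particular $\psi\ne0$.

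*Second, $\psi\neq0$ is impossible.* Equations (19) and (20) are unchanged if we subtract $c\theta$ from $\psi$ and add the constant $c$ to $\Delta$. We may thus replace $\psi$ by $\tilde\psi(\alpha)=\psi(\alpha)-\alpha\psi(\gamma)/\gamma$. By fact (B), $\tilde\psi(j\gamma)=\gamma^\nu\psi(j)$, and this is non-zero for some integer $j\le q/l$.

Let $\sigma$ be the smallest exponent in (10) with $\tilde\psi(\sigma)z_\sigma\ne0$. By (11), $\gamma<\sigma\le\gamma q/l$. Equation (19) gives

$$\Delta=-\frac{\tilde\psi(\sigma)z_\sigma}{\gamma z_\gamma}\,\frac{\varepsilon^{[\sigma]}(\sigma\tau)}{\varepsilon^{[\gamma]}(\gamma\tau)}\,e^{(\sigma-\gamma)\beta_0\tau}\,y^{\sigma-\gamma}+\cdots .$$

The last two terms of (20) are $O(y^\sigma)$. The displayed coefficient is therefore independent of $\tau$ modulo $\tau^I$. Its logarithm gives, in $\mathbb F$,

$$\sigma^2\kappa_2(\sigma)=\gamma^2\kappa_2(\gamma),\qquad \sigma^3\kappa_3(\sigma)=\gamma^3\kappa_3(\gamma).$$

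By (R3), $\sigma-\gamma$ is an integer. The same two equations then show that it is divisible by $q$. This contradicts $0<\sigma-\gamma<q$. ∎

### 5.6 Counting the multiplets

Let $\mathcal Z$ be the union of the following sets:

* $\mathcal Z_0$ and the exceptional set of Lemma 4;
* the points $x$ with $S_0(x)=c\cdot u(x')$ for some $\varepsilon(1)\ne0$, some $c\in\mathbb F_q^l$ and some $x'\in\mathcal Z_0$ with $y(x')$ finite;
* the points $x$ that occur in isolated solutions of (18), for all pairs of jets.

Then $|\mathcal Z|\le q^{C}$ for an integer $C$ that depends only on $\rho$. We take $r_0=\max(3,C+1)$.

**The multiplicity of a typical eigenvalue.** Let $\chi$ be a spread pattern of type $a$ with a good jet, and let $x\notin\mathcal Z$ solve (13). Let $E$ be the eigenvalue of the lifted solution. It is non-zero, because $S_0(x)\neq0$ and $q$ divides $N$.

Consider any Bethe solution with the same eigenvalue, and let $x'$ be its reduction. The definition of $\mathcal Z$ gives successively that $x'\notin\mathcal Z_0$, that $\varepsilon'(1)\neq0$, and that $(x,x')$ lies on a curve of solutions of (18). The jet of $\chi'$ is regular, since that of $\chi$ is good.

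By Lemmas 3 and 4, a relabelling and a rotation give $x'=x$ and $\varepsilon'=\varepsilon$. By uniqueness of the lift, the two solutions belong to the same multiplet. Its $d(a)$ members satisfy (7), so $E$ has algebraic multiplicity exactly $d(a)$.

For $\lambda$ near 1 these solutions still give a single eigenvalue. By Theorem 1 it has $d(a)$ independent eigenvectors when $\lambda\neq1$. The dimension of a kernel cannot drop in a limit, so the geometric multiplicity of $E$ is also $d(a)$.

**Most patterns are spread and have a good jet.** Choose $\chi$ uniformly among the patterns of type $a$. We reveal the $q$ packages of a coset one at a time. Each has $\chi_s(k)=1$ and $\chi_t(k)=0$ with conditional probability at least $\xi/(2l)$. So $\chi$ fails to be spread with probability at most $l^2p\,(1-\xi/(2l))^q$.

A non-trivial additive character of the jet has the form

$$\mathbf e\Bigl(\sum_{s,k}\chi_s(k)Q_s(k)\Bigr),$$

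where $\mathbf e$ is a non-trivial character of $\mathbb F_q$. The $Q_s$ are polynomials of degree less than $I$, not all zero, with $\sum_sQ_s=0$. For all but $Ip/q$ values of $k$, the numbers $Q_s(k)$ are not all equal.

Given the number of chosen roots in each package, the packages are independent. Each partial package with such a $k$ contributes to the mean a factor of modulus at most $1-c/q^2$, with $c=c(l)>0$. The mean of the character is thus at most $\exp(-c\xi p/(2q^2))$ in modulus. As $r\ge3$, the jet is uniformly distributed up to an exponentially small error. Hence a fraction $1-O(1/q)$ of the patterns of type $a$ are spread and have a good jet.

**Most points $x$ avoid $\mathcal Z$.** The function $\Phi=y^p/\prod v(w_s)^{N_s}$ has poles of total order $l!\,p$ over $y=\infty$. Its logarithmic differential $-H\,dy/y$ has $O(1)$ zeros. So (13) has at least $l!\,p-O(1)$ distinct solutions, of which at least $(1-O(1/q))\,l!\,p$ lie outside $\mathcal Z$.

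A Bethe solution arises from at most $l!\,p$ pairs $(\chi,x)$, one for each choice of $\hat y$ and of an ordering. We have thus found at least $(1-O(1/q))\,d(a)m(a)$ solutions of type $a$ whose eigenvalue has multiplicity $d(a)$. This proves the first statement of Theorem 2.

**Proof of (9).** Choose $\xi$ so small that $\sum_{j<\xi p}\binom pj2^{lj}\le(3/2)^p$. The excluded types contribute at most $(3/2)^p$ to $\sum m(a)$, whose total is at least $\binom ln^p\ge2^p$. They contribute at most $3^p$ to $\sum d(a)m(a)=\Omega\ge\binom{2p}p$.

The positive parts of $m(d)-m_*(d)$ therefore satisfy both bounds in (9). So do the negative parts, because $\sum d\,m_*(d)=\sum d\,m(d)$ and, by Theorem 1, $\sum m_*(d)\le\sum m(d)$. ∎

## 6. The dilute limit

For $L>N^2$ and $N\le L/2$, the formulae (3) predict only singlets.

**Theorem 3.** *For every $\epsilon>0$ there is a constant $C_\epsilon$ such that all eigenvalues of $M$ are simple when $L\ge C_\epsilon N^{3+\epsilon}$.*

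We use two results on the logarithmic Weil height ${\rm ht}(\alpha)$ of an algebraic number $\alpha\ne0$ of degree $D$. Brackets denote the mean over complex embeddings.

* If $\alpha$ is not a root of unity, then ${\rm ht}(\alpha)\ge c_{\epsilon'}D^{-1-\epsilon'}$ for every $\epsilon'>0$ (Dobrowolski 1979).
* If $\phi$ is smooth on the Riemann sphere, then $\langle\phi(\alpha)\rangle$ differs from the mean of $\phi$ on the unit circle by at most $C_\phi\bigl({\rm ht}(\alpha)+D^{-1}\log(D+1)\bigr)^{1/2}$ (Favre and Rivera-Letelier 2006).

It is a known principle that numbers of small height satisfy few linear relations (see, e.g., Amoroso and Viada 2009). Here a second-moment argument keeps the dependence on $N$ polynomial.

*Proof.* We first check (7), which is invariant under conjugation. As $B$ is a non-zero algebraic integer, we may choose a conjugate solution with $|B|\ge1$. A root with $|w-1|\le2N/L$ would give $|B|\le(2e^2N/L)^N<1$. Hence $|Lw_i-L+N|>N$ for all $i$, and (7) follows. It remains to show that different solutions have different eigenvalues.

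Let $R\ge1$ be the largest modulus of a root of any solution. Since $|\prod w_k|=1$, equation (1) gives $R^{L-N}(R-1)^N\le(2R)^N$. Distinguishing whether $R-1$ is smaller or larger than $N/L$, we obtain

$$\log R\le h:=\frac{2N}L\log\frac{2L}N .$$

All Bethe roots are therefore units of height at most $h$.

Let $w$ and $w'$ be Bethe roots whose ratio is not a root of unity. We have $|ww'|\le e^{2h}$, and the means of $\bigl|\log|ww'|\bigr|$ and $\bigl|\log|w/w'|\bigr|$ are at most $4h$. Choose a smooth $\phi$ with $\phi(z)=z$ on the unit circle. The two cited results give, for every $\epsilon'>0$,

$$\langle w\,\overline{w'}\rangle=\langle\phi(w/w')\rangle+O(h)=O_{\epsilon'}(h^{1/2-\epsilon'}). \tag{21}$$

Next, let $w\ne w'$ belong to the *same* solution, with $w/w'$ a root of unity. In every embedding $|w|=|w'|$, and (1) gives $|1-w|=|1-w'|$. Thus $w'=\bar w$ in every embedding. For small $h$, all conjugates of the algebraic integer $ww'-1$ then lie in $(-1,1)$, so $ww'=1$. By Kronecker's theorem, $w$ is a root of unity.

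Suppose now that two solutions satisfy $\sum w_i-\sum w_i'=0$. We group the $2N$ terms into classes, two terms being in the same class when their ratio is a root of unity. By the last paragraph, a class contains at most one root from each solution. The only exception is the class of roots of unity, which may contain a complex conjugate pair from each.

Let $k\le2N$ be the number of classes with non-zero sum. Each such sum is an algebraic integer, so its mean square modulus is at least 1. By (21),

$$0=\Bigl\langle\Bigl|\sum w_i-\sum w_i'\Bigr|^2\Bigr\rangle\ge k-O_{\epsilon'}\bigl(k^2h^{1/2-\epsilon'}\bigr).$$

If $\epsilon'$ is small in terms of $\epsilon$, and $C_\epsilon$ is large, this forces $k=0$.

The two solutions thus share all their roots that are not roots of unity. What remains of each is empty, a single root, or a conjugate pair on the unit circle. The two remainders have the same size and the same sum, so they coincide. ∎

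## 7. Discussion

Theorem 1 holds as a polynomial identity. At a special fugacity, multiplets can therefore merge but never split. Any failure of the formulae must come from a coincidence between different multiplets.

Theorem 2 shows that such coincidences are rare for the Markov matrix. At half-filling, (3) gives $\sum_dm(d)=(3^N+1)/2$. For $N=q^r$, the $\binom{2N}{N}$ eigenvalues thus take

$$\bigl(1+O(1/q)\bigr)\,\frac{3^N}{2}$$

distinct values. The typical type has $a_0\sim a_2\sim N/4$. A typical eigenvalue, counted with multiplicity, therefore has multiplicity $2^{L/4+o(L)}$. This confirms the growth rate predicted by Golinelli and Mallick along these sizes, and the same reasoning applies at every rational filling.

In the dilute regime, the exponent 3 in Theorem 3 cannot be lowered below 2. Indeed, for $L=N^2$ the type with one full package gives an eigenvalue of multiplicity at least $N$.

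## 8. Conclusion

The exchange of packages accounts for all degeneracies of the periodic TASEP at generic fugacity. For the Markov matrix, it gives the exact multiplicity of almost every eigenvalue along the sizes $L=lq^r$, and the spectrum is simple in the dilute regime.

Three questions are left open. The first is to treat the exceptional eigenvalues in Theorem 2. The second is to extend that theorem to sizes for which $\gcd(L,N)$ is not a high power of a prime; the packages then no longer reduce to a single one, or the set $\mathcal Z$ is too large. The third is to close the gap between $N^2$ and $N^{3+\epsilon}$ in Theorem 3.

## Appendix: Two facts on power series modulo $q$

Let $g\in1+T\mathbb F_q[[T]]$, with $X=1+T$. A congruence modulo $T^\nu$ means that the difference has order at least $\nu$, where $\nu$ need not be an integer.

**(A)** *Suppose that $\nu\le q^r-q^{r-1}$ and that $g(X^\alpha)\equiv g(X)^\alpha$ modulo $T^\nu$ for all $\alpha\in\mathbb Z_q^\times$. Then $g\equiv X^k$ modulo $T^{\nu-rq^r/(q-1)}$ for some integer $k$.*

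We use a theorem of Ax (1970). Normalise the valuation so that $q$ has valuation 1. If $z$ is algebraic over $\mathbb Q_q$ and $z-z'$ has valuation at least $V$ for every conjugate $z'$, then $z-k$ has valuation at least $V-q/(q-1)^2$ for some $k\in\mathbb Q_q$.

We argue by induction on $r$, the case $r=0$ being trivial. Put $\mu=\nu-q^r/(q-1)$. We may assume $\mu>1$.

Logarithmic differentiation shows that $\dot g/g$ is invariant modulo $T^{\nu-1}$ under $X\mapsto X^\alpha$. We lift it to $\mathbb Z_q[\omega]$, with $\omega$ of order $q^r$, and apply Ax's theorem. This gives $\dot g/g\equiv k$ modulo $T^{\mu-1}$ for an integer $k$. Hence $gX^{-k}\equiv g_1^q$ modulo $T^\mu$ for some $g_1\in1+T\mathbb F_q[[T]]$.

The series $g_1$ satisfies the hypothesis with $r-1$ and $\mu/q$ in place of $r$ and $\nu$. Raising the conclusion for $g_1$ to the power $q$ proves (A).

**(B)** *Suppose that $g(X^\alpha)/g(X)^\alpha=1+\psi(\alpha)T^\nu+O(T^{\nu+1})$ for all $\alpha\in\mathbb Z_q$, with $\nu\geq1$ an integer. Then*

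$$\psi(\alpha\alpha')=\alpha^\nu\psi(\alpha')+\alpha'\psi(\alpha). \tag{22}$$

*The function $\psi$ vanishes on $q\mathbb Z_q$ and has period $q^2$. For each $\nu$ modulo $q-1$ there are at most $q$ such functions. If $\psi\neq0$ and $q$ is large in terms of $l$, then $\psi(j)\ne0$ for some integer $1<j\le q/l$.*

Equation (22) is the leading term of the identity

$$\frac{g(X^{\alpha\alpha'})}{g(X)^{\alpha\alpha'}}=\frac{g\bigl((X^\alpha)^{\alpha'}\bigr)}{g(X^\alpha)^{\alpha'}}\left(\frac{g(X^\alpha)}{g(X)^\alpha}\right)^{\alpha'} .$$

Since $g(X^q)=g(X)^q$, we have $\psi(q)=0$. By (22), $\psi$ then vanishes on $q\mathbb Z_q$.

On $1+q\mathbb Z_q$, the function $\psi$ is a homomorphism to $\mathbb F_q$, so it vanishes on $1+q^2\mathbb Z_q$. By (22) it has period $q^2$, and it is determined by its value at a generator of $(\mathbb Z/q^2)^\times$.

Finally, the zeros of $\psi$ in $(\mathbb Z/q^2)^\times$ form a subgroup. Suppose that it contains all integers from 1 to $q/l$. A non-trivial character modulo $q$ has partial sums $O(\sqrt q\log q)$, by the Pólya–Vinogradov inequality, so the subgroup maps onto $\mathbb F_q^\times$. It also contains all products of two primes below $q/l$. These are distinct modulo $q^2$, and there are more than $q$ of them. The subgroup is therefore the whole group, and $\psi=0$.
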